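\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lemma}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
 \newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
 \newtheorem{example}[thm]{Example}

\newcommand{\acts}{\curvearrowright}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\subc}{subcost}
\DeclareMathOperator{\Full}{Full}

\begin{document}
\title{Subgraphing Cost of Inner Amenable Groups and Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bursics, Greb\'ik and Vidny\'anszky recently found graphings whose spanning subgraphings do not approximate the cost, and asked for which groups the approximation always holds. We prove that it holds for every graphing of every free p.m.p.\ action of a large class of nonamenable groups, including $\F_2\times\Z$, the torsion-free inner amenable groups and $\mathrm{SL}_n(\Z)$ for $n\geq 4$. We also prove that it fails for every free product of two infinite finitely generated groups. Together these results solve the problem for Artin groups: the approximation holds exactly when the defining graph is connected.
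\end{abstract}

\maketitle

\section{Introduction}
The cost of a p.m.p.\ equivalence relation $R$, due to Levitt \cite{Le} and Gaboriau \cite{Ga}, is the infimum of half the expected degree over all graphings of $R$. Ab\'ert \cite[Question 46]{Ab} and Gaboriau \cite[Question 2.68]{GaN} asked whether this infimum can be approached by deleting edges from any given graphing $\G$. Writing $\subc(\G)$ for the infimum of the costs of the spanning subgraphings of $\G$, the question is whether $\subc(\G)=\cost(R)$. Bursics, Greb\'ik and Vidny\'anszky \cite{BGV} recently gave a negative answer. Equality fails for some Schreier graphings of the Bernoulli shift of a nonabelian free group, and for some graphings of the Bernoulli shift of $\F_2*\Lambda$ whenever $\Lambda$ is finitely generated.

Let us say that a countable group has the \emph{subgraphing property} if equality holds for every graphing of each of its free p.m.p.\ actions. Problem 2 of \cite{BGV} asks for a characterization of these groups, and also of the groups for which equality holds for the Schreier graphings of the Bernoulli shift. Amenable groups have the subgraphing property, and as far as we know they were the only known examples. The earlier results on nonamenable groups concern Schreier graphings. They cover the Bernoulli shifts of cocompact higher rank lattices with property (T), by work of Greb\'ik and Recke \cite{GR}, and of the products $\F_d\times\dots\times\F_d$; see \cite[Remark 1]{BGV}. Kerr and Li \cite{KL} proved a related sparse connectivity property for many groups with an amenable normal subgroup. An arbitrary graphing is harder to treat, because the distance in it from $x$ to $\gamma x$ need not be an integrable function of $x$.

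Natural candidates for the subgraphing property are the groups whose fixed price $1$ comes from commutation. These include direct products \cite{Ga,Kh} and inner amenable groups \cite{TD}, and the latter result was extended to groupoids by Tucker-Drob and Wr\'obel \cite{TDW}. The cheap graphings in these works are built from freely chosen edges. We show that in many cases the edges can be taken from any prescribed graphing.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a countable group with commuting subgroups $B$ and $C$. Suppose that $B$ is nonamenable, that $C$ contains an element of infinite order or finite subgroups of unbounded order, and that $BC$ is wq-normal in $\Gamma$. Then $\subc(\G)=1$ for every graphing $\G$ of every free p.m.p.\ action of $\Gamma$. In particular, $\Gamma$ has the subgraphing property.
\end{thm}

This applies to $\Lambda\times\Z$ for every nonamenable $\Lambda$, to $\mathrm{SL}_n(\Z)$ for $n\geq4$, and to mapping class groups of genus at least $2$. It also gives the first half of the next result.

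\begin{thm}\label{thm:inner}
Every inner amenable group without infinite torsion subgroups has the subgraphing property. Moreover, $\subc(\G)=1$ for every graphing $\G$ of an ergodic inner amenable equivalence relation.
\end{thm}

In the other direction, we extend the counterexamples of \cite{BGV} to free products in general.

\begin{thm}\label{thm:free}
Let $\Gamma$ be a free product of two infinite finitely generated groups, and let $R$ be the orbit relation of its Bernoulli shift. For every $\eps>0$, some finite generating set of $\Gamma$ has a Schreier graphing $\G$ with $\subc(\G)\geq\cost(R)+1-\eps$.
\end{thm}

Combining the two directions answers both parts of \cite[Problem 2]{BGV} for Artin groups, right-angled or not. Here two vertices of the defining graph are adjacent when the corresponding generators satisfy a relation.

\begin{thm}\label{thm:artin}
For an Artin group $\Gamma$ with finite nonempty defining graph, the following are equivalent.
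\begin{enumerate}
\item The defining graph is connected.
\item $\Gamma$ has the subgraphing property.
\item Subgraphings approximate the cost for the Schreier graphing of the Bernoulli shift of $\Gamma$ with respect to each finite generating set.
\end{enumerate}
\end{thm}

We do not obtain a characterization among all countable groups. For instance, our results do not decide the case of $\mathrm{SL}_3(\Z)$, or of a general inner amenable group.

The main tool for Theorem \ref{thm:main} is a connection lemma (Lemma \ref{lem:rung}). If $\gamma$ commutes with $B$, then nonamenability provides parallel paths out of $x$ and $\gamma x$ that avoid all expensive edges. These let us join $x$ to $\gamma x$, for $x$ in a small set, at a price that does not depend on $\gamma$. We use the lemma to attach points to a sparse set of hubs, and then count the adjacent pairs of hubs. A count of this kind also appears in Slutsky's criterion for fixed price $1$ \cite{Sl}.

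\section{Preliminaries}
\subsection{Graphings and Cost}
Throughout, $R$ is a countable p.m.p.\ equivalence relation on a standard probability space $(X,\mu)$. All sets and maps are Borel, choices are made with the Lusin--Novikov theorem, and null sets are discarded. If $R$ is the orbit relation of an action of $\Gamma$ and $\Lambda\leq\Gamma$, then $R_\Lambda$ is the orbit relation of $\Lambda$. The Bernoulli shift is $\Gamma\acts[0,1]^\Gamma$.

We use the mass transport principle and the following facts freely; see \cite{KM}. If $R$ is aperiodic, then so is every restriction $R|_A$, and $R$ has complete sections of arbitrarily small measure. Given a locally finite graph on $X$, every subset of $X$ contains a maximal independent subset.

\begin{definition}
A \textbf{graph} in $R$ is a set $E$ of unordered pairs of distinct $R$-related points. Its \textbf{cost} is $c(E)=\frac12\int\deg_E\,d\mu$, and $\gen{E}$ is the equivalence relation that it generates. We call $E$ a \textbf{graphing} of $R$ if $\gen{E}=R$, and we let $\cost(R)$ be the infimum of the costs of the graphings of $R$. The \textbf{subgraphing cost} of a graphing $\G$ is
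\[\subc(\G)=\inf\{c(E)\:|\:E\subseteq\G,\ \gen{E}=R\}.\]
\end{definition}

If $R$ is aperiodic, then $1\leq\cost(R)\leq\subc(\G)$ \cite{Le}.

\begin{prop}\label{prop:forest}
Let $E$ be a graph in $R$.
\begin{enumerate}
\item If $A$ is a complete section of $\gen{E}$, then $E$ contains a forest of cost $1-\mu(A)$ that joins each point to exactly one point of $A$.
\item If $\gen{E}$ is amenable, then $E$ contains a forest that generates $\gen{E}$. Its cost on each $\gen E$-invariant set $Y$ is at most $\mu(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), join each $x\notin A$ to a neighbor that is closer to $A$. For (2), write $\gen{E}$ as an increasing union of finite subrelations $T_n$ \cite{CFW}. Choose spanning trees of the components of $E\cap T_n$, each time extending the previous choice, and take the union.
\end{proof}

Part (2) is the known reason why infinite amenable groups have the subgraphing property.

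\subsection{q-Normality and Weight}
Fix a graphing $\G$ of $R$, and let $d$ be its path metric.

\begin{definition}
The \textbf{weight} of a graph $E$ in $R$ is
\[\|E\|=\frac12\int\sum_{y\,:\,\{x,y\}\in E}d(x,y)\,d\mu(x).\]
\end{definition}

Replacing each edge of $E$ by a geodesic of $\G$ gives a subgraph $E'\subseteq\G$ with
\begin{equation}\label{eq:paths}
\gen{E}\subseteq\gen{E'}\quad\text{and}\quad c(E')\leq\|E\|.
\end{equation}
So we may work with arbitrary graphs in $R$, provided that we measure them by weight.

The next notions go back to Popa \cite{Po}.

\begin{definition}
An infinite subgroup $\Lambda\leq\Gamma$ is \textbf{wq-normal} if for every proper subgroup $\Lambda'<\Gamma$ containing $\Lambda$ there is $g\notin\Lambda'$ with $\Lambda'\cap g^{-1}\Lambda'g$ infinite. A subrelation $T\subseteq R$ is \textbf{q-normal} if $R$ is generated by countably many injections $\varphi:Z\to X$ for which $T\cap\varphi^{-1}(T)$ is aperiodic on $Z$.
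\end{definition}

The following two statements are weighted versions of the standard argument that cost does not increase along q-normal inclusions \cite{Ga,TD}.

\begin{lemma}\label{lem:sprinkle}
Let $\varphi:Z\to X$ be an injection with graph in $R$, and let $T\subseteq R|_Z$ be aperiodic on $Z$. For every $\eps>0$ there is a graph $E$ with $\|E\|<\eps$ such that $T\vee\varphi(T)\vee\gen{E}$ contains $(x,\varphi x)$ for all $x\in Z$.
\end{lemma}

\begin{proof}
Let $Z_n$ be the set of $x\in Z$ at which the function $y\mapsto d(y,\varphi y)$ equals $n$ and attains its minimum over the $T$-class of $x$. Choose a complete section $W_n$ of $T|_{Z_n}$ with $(n+1)\mu(W_n)<2^{-n-1}\eps$. Let $E$ consist of the edges $\{w,\varphi w\}$ with $w\in\bigcup_nW_n$. Each $x\in Z$ is $T$-related to such a point $w$, and we pass from $x$ to $w$ to $\varphi w$ to $\varphi x$.
\end{proof}

\begin{prop}\label{prop:wq}
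Let $R$ be the orbit relation of a free action of $\Gamma$, let $\Lambda\leq\Gamma$ be wq-normal, and let $A$ be a complete section of $R_\Lambda$. For every $\eps>0$ there is a graph $E$ with $\|E\|<\eps$ and $R|_A\subseteq R_\Lambda|_A\vee\gen{E}$.
\end{prop}

\begin{proof}
Call a subset of $R$ \emph{accessible} if it is contained in $R_\Lambda|_A\vee\gen{E}$ for graphs $E$ of arbitrarily small weight. The relation generated by countably many accessible sets is accessible.

Since $A$ meets every $\Lambda$-orbit, the relations $R_{\Lambda_j}|_A$ generate $R_{\gen{\bigcup_j\Lambda_j}}|_A$ whenever the subgroups $\Lambda_j$ contain $\Lambda$. Hence there is a largest subgroup $\Lambda'\supseteq\Lambda$ with $R_{\Lambda'}|_A$ accessible. Suppose that $\Lambda'\neq\Gamma$, and take $g\notin\Lambda'$ with $\Lambda'\cap g^{-1}\Lambda'g$ infinite. For $\gamma\in\Lambda'g\Lambda'$, the group $H=\Lambda'\cap\gamma^{-1}\Lambda'\gamma$ is infinite. Put $Z=A\cap\gamma^{-1}A$. Both $R_H|_Z$ and its image under $\gamma$ lie in $R_{\Lambda'}|_A$, so Lemma \ref{lem:sprinkle} shows that $\{(x,\gamma x)\:|\:x\in Z\}$ is accessible. These sets, together with $R_{\Lambda'}|_A$, generate $R_{\gen{\Lambda',g}}|_A$. This contradicts the choice of $\Lambda'$.
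\end{proof}

\subsection{Inner Amenability}
\begin{definition}
A countable group is \textbf{inner amenable} if it carries a conjugation invariant mean that vanishes on finite sets. Following Kida and Tucker-Drob \cite{KTD}, the relation $R$ is \textbf{inner amenable} if there is a mean on $R$, with its counting measure over $\mu$, that is invariant under inversion and under conjugation by the full group, gives mass $\mu(A)$ to each $R|_A$, and vanishes on sets of finite measure. A relation is \textbf{nowhere amenable} if none of its restrictions to non-null sets is amenable.
\end{definition}

Ergodic relations with a nontrivial asymptotically central sequence in their full group are inner amenable \cite{KTD}. We need the following results, due to Tucker-Drob \cite[Theorem 8]{TD} and to Tucker-Drob and Wr\'obel \cite[Theorem 1.2]{TDW} respectively.

\begin{thm}\label{thm:known}
\begin{enumerate}
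\item Every nonamenable subgroup of an inner amenable group is wq-normal.
\item If $R$ is inner amenable and $T\subseteq R$ is nowhere amenable, then there is a subrelation $T'$ with $T$ q-normal in $T'$ and $T'$ q-normal in $R$.
\end{enumerate}
\end{thm}

We also use the classical fact that if a nonamenable group acts on a set with an invariant mean, then some point has a nonamenable stabilizer \cite{vN}.

\section{A Connection Lemma for Commuting Elements}\label{sec:conn}

In this section $R$ is the orbit relation of a free p.m.p.\ action of $\Gamma$, and $\G$ is a graphing of $R$ with path metric $d$. Let $B\leq\Gamma$ be nonamenable, with a finite symmetric generating set $S$ not containing $1$, and put $q=|S|$. Choose $h>0$ so that at least $3h|U|$ edges of the Cayley graph leave each finite set $U\subseteq B$. Set
\[\kappa=\log(1+h/q),\qquad M=\sum_{m\geq1}4m\,e^{-\kappa m/2}.\]
Let $\Sigma$ be the graph with edges $\{x,sx\}$ for $s\in S$. Let $D_L$ be the set of edges $\{x,y\}\in\Sigma$ with $d(x,y)>L$. Since $c(\Sigma)<\infty$, we have $c(D_L)\to0$ as $L\to\infty$.

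We begin with a version of the trimming argument of Benjamini, Lyons and Schramm \cite{BLS}.

\begin{lemma}\label{lem:core}
For every subgraph $D\subseteq\Sigma$ there is a set $Y$ with $\mu(X\setminus Y)\leq2c(D)/h$ and the following property. If $P$ is the graph of edges of $\Sigma\setminus D$ with both ends in $Y$, then for each integer $r\geq 0$, every $P$-ball of radius $r$ centered in $Y$ has at least $e^{\kappa r}$ points.
\end{lemma}

\begin{proof}
For $W\subseteq X$, let $\partial W$ be the set of edges of $\Sigma\setminus D$ with exactly one end in $W$, and put
\[\Phi(W)=c(\partial W)+h\mu(W)-\int_W\deg_D\,d\mu.\]
The function $\Phi$ vanishes at $\varnothing$ and is continuous along increasing sequences. So there is a set $W$ with $\Phi(W)\leq0$ that is maximal up to null sets. It satisfies $h\mu(W)\leq2c(D)$. Let $Y=X\setminus W$.

We show that at least $h|U|$ edges of $P$ leave each finite subset $U\subseteq Y$ of a $B$-orbit. Otherwise there are a finite set $F\subseteq B$ and a non-null set $V$ such that $U=Fx$ is a counterexample for all $x\in V$. After shrinking $V$, the sets $Fx$ with $x\in V$ are pairwise disjoint and nonadjacent in $\Sigma$. Among the edges of $\Sigma$ leaving $U$, let $n_1$ be the number in $P$, let $n_3$ be the number in $D$, and let $n_2$ count the rest, which all lead to $W$. Then $n_1+n_2+n_3\geq3h|U|$ and $n_1<h|U|$, so
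\[\Phi(W\cup FV)-\Phi(W)\leq\int_V(n_1-n_2+h|F|-n_3)\,d\mu\leq\int_V(2n_1-2h|F|)\,d\mu<0.\]
This contradicts the maximality of $W$. As $P$ has degree at most $q$, increasing the radius of a ball by one multiplies its size by at least $1+h/q$.
\end{proof}

\begin{lemma}\label{lem:nets}
Let $Y$ and $P$ be as in Lemma \ref{lem:core}, let $Z\subseteq Y$, and let $r\geq1$ be an integer. There are sets $Z=Z_0\supseteq Z_1\supseteq\cdots$ and maps $f_k:Z_{k-1}\to Z_k$ such that, for $k\geq1$,
\[\mu(Z_k)\leq e^{-\kappa2^{k-1}r}\quad\text{and}\quad d_P(y,f_ky)\leq2^kr.\]
In particular,
\begin{equation}\label{eq:tail}
\sum_{k\geq2}\int_{Z_{k-1}}d_P(y,f_ky)\,d\mu(y)\leq Me^{-\kappa r/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_k$ be a maximal subset of $Z_{k-1}$ whose points are at mutual $P$-distance greater than $2^kr$. Maximality gives $f_k$. The balls of radius $2^{k-1}r$ around the points of $Z_k$ are disjoint, which gives the bound on $\mu(Z_k)$. The $k$th term in \eqref{eq:tail} is at most $4me^{-\kappa m}$ with $m=2^{k-2}r\geq r$.
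\end{proof}

The point of the next lemma is that its bounds do not involve $\gamma$, although $d(x,\gamma x)$ may be arbitrarily large.

\begin{lemma}\label{lem:rung}
Let $\gamma\in\Gamma$ commute with $B$, and let $L\geq1$. There is a set $Y_\gamma$ with $\mu(X\setminus Y_\gamma)\leq4c(D_L)/h$ and the following property. For every $Z\subseteq Y_\gamma$ and every integer $r\geq1$, there is a graph $E$ such that $(x,\gamma x)\in\gen{E}$ for all $x\in Z$ and
\[\|E\|\leq L\bigl(4r\mu(Z)+3Me^{-\kappa r/2}\bigr).\]
\end{lemma}

\begin{proof}
Since $\gamma$ commutes with $B$, it is an automorphism of $\Sigma$. Let $Y_\gamma$ and $P$ be given by Lemma \ref{lem:core} for $D=D_L\cup\gamma^{-1}D_L$. For each edge $\{x,y\}$ of $P$, both $d(x,y)$ and $d(\gamma x,\gamma y)$ are at most $L$.

Apply Lemma \ref{lem:nets} to $Z$ and $r$. Let $E'$ consist of the edges $\{y,f_ky\}$ and $\{\gamma y,\gamma f_ky\}$ for $k\geq1$ and $y\in Z_{k-1}$. By the triangle inequality and \eqref{eq:tail},
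\[\|E'\|\leq2L\bigl(2r\mu(Z)+Me^{-\kappa r/2}\bigr).\]
Let $T$ be the relation on $Z$ generated by the pairs $(y,f_ky)$. Each $Z_k$ is a complete section of $T$ and $\mu(Z_k)\to0$, so $T$ is aperiodic. Both $T$ and $\gamma(T)$ lie in $\gen{E'}$. Now add to $E'$ a graph of weight less than $LMe^{-\kappa r/2}$ provided by Lemma \ref{lem:sprinkle}.
\end{proof}

\section{Subgraphing Cost of Commuting Subgroups}

We keep the notation of Section \ref{sec:conn}. The next proposition connects the $B$-orbits along a sparse set.

\begin{prop}\label{prop:sparse}
Suppose that $B$ commutes with a subgroup $C\leq\Gamma$ that contains an element of infinite order or finite subgroups of unbounded order. For every $\eps>0$ there are a set $A$ and a graph $E$ with $\mu(BA)>1-\eps$, $\|E\|<\eps$ and $R_B|_A\subseteq\gen{E}$.
\end{prop}

\begin{proof}
Choose $L_0$ with $2c(D_{L_0})/h<\eps$, and let $Y$ and $P$ be given by Lemma \ref{lem:core} for $D=D_{L_0}$. Apply Lemma \ref{lem:nets} with $Z=Y$ and an integer $r=r_0$ so large that $L_0Me^{-\kappa r_0/2}<\eps/2$. Put $A=Z_1$, so that $BA\supseteq Y$. Let $E_0$ consist of the edges $\{y,f_ky\}$ with $k\geq2$ and $y\in Z_{k-1}$. Then $\|E_0\|<\eps/2$ by \eqref{eq:tail}.

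For $k\geq2$, put $\rho_k=2^{k-1}r_0$, and call the nonempty fibers of $f_k\circ\dots\circ f_2:A\to Z_k$ the \emph{$k$-cells}. They have the following properties.
\begin{itemize}
\item Each $k$-cell lies in one class of $\gen{E_0}$.
\item Two points of a $k$-cell differ by an element of $B$ of word length at most $8\rho_k$.
\item A set with at most one point in each $k$-cell, and no points outside $A$, has measure at most $e^{-\kappa\rho_k}$.
\end{itemize}

\begin{claim}\label{claim}
For every $g\in B$ and $\eta>0$ there is a graph $E'$ with $\|E'\|<\eta$ such that $(x,gx)\in\gen{E_0\cup E'}$ for all $x\in A\cap g^{-1}A$ outside a set of measure less than $\eta$.
\end{claim}

Granting this, list the elements of $B$ in a sequence $(g_n)_{n\geq1}$ in which each appears infinitely often. Apply the claim to $g_n$ with $\eta=2^{-n-1}\eps$, and let $E$ be the union of $E_0$ and the resulting graphs. This proves the proposition.

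\begin{proof}[Proof of Claim]
Choose $\delta>0$ with $32\delta/h+\delta<\eta$. Then choose $L$ with $c(D_L)\leq\delta$ and $\mu\{x\:|\:d(x,gx)>L\}\leq\delta$. Let $Y_\gamma$, for $\gamma\in C$, be the sets given by Lemma \ref{lem:rung} for this $L$.

\smallskip
\emph{Tiles.} For arbitrarily large $N$ there are a set $F\subseteq C$ with $|F|\leq4N$ and a partition of $X$ into finite \emph{tiles} such that
\begin{itemize}
\item every tile has at least $N$ points, and any two of them differ by an element of $F$;
\item for every tile $Q$ and $b\in B$, the set $bQ$ meets at most three tiles.
\end{itemize}
If $C$ has finite subgroups of unbounded order, take for $F$ one of them, with $N=|F|$ and the $F$-orbits as tiles. If $z\in C$ has infinite order, choose a maximal set whose points are at least $N$ apart along the $z$-orbits. It cuts these orbits into intervals with between $N$ and $2N-1$ points, which we take as tiles, with $F=\{z^j\:|\:|j|<2N\}$. In both cases the second property holds because $b$ commutes with $C$.

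Given a large $N$, let $k$ be maximal with $q^{20\rho_k}\leq N$, and write $\rho=\rho_k$. Since $\rho_{k+1}=2\rho$, we have
\begin{equation}\label{eq:scales}
q^{16\rho}\leq N^{4/5}\quad\text{and}\quad e^{-\kappa\rho}\leq N^{-\kappa/(40\log q)}.
\end{equation}

\smallskip
\emph{Hubs.} For $x$ and $y$ in the same tile, say that $x$ is \emph{linked} to $y$ if $x\in Y_\gamma$, where $\gamma\in F$ is the element with $\gamma x=y$. In each tile $Q$ choose a \emph{hub} $y$ to which as many points of $Q$ as possible are linked, and call these points linked. By averaging over $y\in Q$, the number of unlinked points of $Q$ is at most $\frac1N\sum_{\gamma\in F}|Q\setminus Y_\gamma|$. Hence the unlinked points have measure at most
\[\frac1N\sum_{\gamma\in F}\mu(X\setminus Y_\gamma)\leq\frac{16\delta}{h}.\]
The set of hubs has measure at most $1/N$.

\smallskip
\emph{Joining cells to hubs.} From each $k$-cell that contains a linked point choose one such point, and let $W$ be the set of chosen points. Partition $W$ into sets $W_\gamma\subseteq Y_\gamma$, for $\gamma\in F$, so that $\gamma w$ is the hub of the tile of $w$ for $w\in W_\gamma$. Apply Lemma \ref{lem:rung} to each $W_\gamma$ with $r=\lceil(4/\kappa)\log N\rceil$, and let $E_1$ be the union of the resulting graphs. Then
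\[\|E_1\|\leq L\bigl(4re^{-\kappa\rho}+12M/N\bigr),\]
which tends to $0$ as $N\to\infty$ by \eqref{eq:scales}. For a linked point $x\in A$, let $w(x)$ be the chosen point of its $k$-cell, and let $\omega(x)$ be the hub of the tile of $w(x)$. Then $(x,\omega(x))\in\gen{E_0\cup E_1}$.

\smallskip
\emph{Joining hubs to hubs.} Let $V$ be the set of $x\in A\cap g^{-1}A$ such that $x$ and $gx$ are linked and $d(x,gx)\leq L$. Its complement in $A\cap g^{-1}A$ has measure at most $32\delta/h+\delta<\eta$. Choose $V'\subseteq V$ with exactly one point in each nonempty fiber of the map $x\mapsto(\omega(x),\omega(gx))$ on $V$, and let $E_2$ consist of the edges $\{x,gx\}$ with $x\in V'$. If $x\in V$ and $x'\in V'$ lie in the same fiber, then
\[x,\quad\omega(x)=\omega(x'),\quad x',\quad gx',\quad\omega(gx')=\omega(gx),\quad gx\]
all lie in one class of $\gen{E_0\cup E_1\cup E_2}$.

It remains to bound $\|E_2\|$. For $x\in V$ we have $w(gx)=bw(x)$ for some $b\in B$ of length at most $16\rho+|g|$. So once $\omega(x)$ is given, there are at most $3q^{16\rho+|g|+1}$ possibilities for $\omega(gx)$. The map $\omega$ from $V'$ to the set of hubs is therefore at most $3q^{16\rho+|g|+1}$-to-one. By \eqref{eq:scales},
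\[\|E_2\|\leq L\mu(V')\leq3Lq^{|g|+1}N^{-1/5}.\]
Thus $E'=E_1\cup E_2$ works for large $N$.
\end{proof}
\end{proof}

We can now prove Theorem \ref{thm:main}, in a slightly stronger form.

\begin{thm}\label{thm:strong}
Let $\Gamma$, $B$ and $C$ be as in Theorem \ref{thm:main}. Let $\G$ be a graphing of the orbit relation $R$ of a free p.m.p.\ action of $\Gamma$. For every $\eps>0$ there are a complete section $A$ of $R$ and a subgraph $K\subseteq\G$ with $c(K)<\eps$ and $R|_A\subseteq\gen{K}$. Consequently $\subc(\G)=\cost(R)=1$.
\end{thm}

\begin{proof}
Let $B_0\leq B$ be finitely generated and nonamenable. We check that $B_0$ is wq-normal. Let $\Lambda'$ be a proper subgroup of $\Gamma$ containing $B_0$. If there is $g\in C\setminus\Lambda'$, then $\Lambda'\cap g^{-1}\Lambda'g$ contains $B_0$. If $C\leq\Lambda'$ and there is $g\in B\setminus\Lambda'$, then this intersection contains $C$. Otherwise $\Lambda'$ contains $BC$, which is wq-normal.

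Apply Proposition \ref{prop:sparse} to $B_0$ with $2^{-n-1}\eps$ in place of $\eps$, obtaining $A_n$ and $E_n$ for $n\geq1$. The set
\[A=\bigcup_{n\geq1}\bigl(A_n\setminus B_0(A_1\cup\dots\cup A_{n-1})\bigr)\]
is a complete section of $R_{B_0}$, and $R_{B_0}|_A\subseteq\gen{\bigcup_nE_n}$. By Proposition \ref{prop:wq}, adding a graph of weight less than $\eps/2$ connects all of $R|_A$. Now \eqref{eq:paths} gives $K$. The union of $K$ with the forest in $\G$ from Proposition \ref{prop:forest}(1) generates $R$ and has cost less than $1+\eps$.
\end{proof}

\begin{example}
The hypotheses hold in each of the following cases.
\begin{enumerate}
\item $\Gamma=B\times C$, where $B$ is nonamenable and $C$ has an element of infinite order or finite subgroups of unbounded order.
\item $\Gamma$ is nonamenable with infinite center. Take $B=\Gamma$, and let $C$ be the center.
\item $\Gamma$ is generated by elements of infinite order whose commutation graph is connected, and one of them, say $z$, has nonamenable centralizer. Take $C=\gen{z}$, and let $B$ be its centralizer. This covers $\mathrm{SL}_n(\Z)$ for $n\geq4$, using elementary matrices. It also covers mapping class groups of closed surfaces of genus at least $2$, using Dehn twists about nonseparating curves.
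\end{enumerate}
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:inner}]
Let $\Gamma$ be inner amenable without infinite torsion subgroups. We may assume that $\Gamma$ is nonamenable. Suppose that $D$ is a finite subgroup commuting with a nonamenable subgroup $H$, as is the case for $D=\{1\}$ and $H=\Gamma$. The conjugation action of $H$ on $\Gamma\setminus D$ has an invariant mean, so some $t\notin D$ has nonamenable centralizer in $H$. Thus the larger group $\gen{D,t}$ again commutes with a nonamenable subgroup. As $\Gamma$ has no infinite locally finite subgroup, repeating this step eventually gives an infinite subgroup $C$ commuting with a nonamenable subgroup $B$. By hypothesis $C$ has an element of infinite order, and $BC$ is wq-normal by Theorem \ref{thm:known}(1). So Theorem \ref{thm:main} applies.

Now let $\G$ be a graphing of an ergodic inner amenable relation $R$, and let $\eps>0$. By Proposition \ref{prop:forest}(2) we may assume that $R$ is nonamenable. As in \cite{TDW}, we slightly enlarge a maximal amenable subrelation, but we do this inside $\G$. Let $E\subseteq\G$ be maximal, up to null sets, subject to $\gen{E}$ being amenable. Choose $E'\subseteq\G\setminus E$ with $0<c(E')<\eps$. Then $\gen{E\cup E'}$ is nonamenable, so it is nowhere amenable on some non-null invariant set $Y$.

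Replace $E$ by a forest generating $\gen{E}$, keep only the edges of $E\cup E'$ that lie in $Y$, and attach $X\setminus Y$ to $Y$ by Proposition \ref{prop:forest}(1). The result is a subgraph of $\G$ of cost less than $1+\eps$ that generates a nowhere amenable subrelation $T$. Let $T'$ be given by Theorem \ref{thm:known}(2). Apply Lemma \ref{lem:sprinkle}, with summable errors, to the countably many injections that witness the q-normality of $T$ in $T'$ and of $T'$ in $R$. This gives a graph of weight less than $\eps$ which generates $R$ together with $T$. By \eqref{eq:paths}, $\subc(\G)<1+2\eps$.
\end{proof}

\section{Subgraphing Cost of Free Products and Artin Groups}

The proof of Theorem \ref{thm:free} follows the strategy of \cite{BGV}: we hide generators behind a long word, fill in the nearly complete copies of that word, and show that the remaining copies cannot cancel. To handle arbitrary factors, we work with subrelations in the Bass--Serre tree, and we use a spectral estimate in place of their entropy inequality.

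Let $\Gamma=\Gamma_1*\Gamma_2$, where $\Gamma_i$ is infinite with a finite symmetric generating set $S_i$ not containing $1$. Let $R$ be the orbit relation of the Bernoulli shift, and write $R_i=R_{\Gamma_i}$. Fix $\eps>0$, put $m=|S_1|+|S_2|$, and fix an integer $\ell\geq 2$ with $\ell>64m/\eps^2$.

Choose a reduced word $v=\sigma_n\cdots\sigma_1$, with $\sigma_j\in\Gamma_1$ for odd $j$ and $\sigma_j\in\Gamma_2$ for even $j$, as follows. Each $s\in S_1\cup S_2$ occurs exactly $\ell$ times as a syllable, and the positions of these $m\ell$ occurrences are at least $10$ apart. Each remaining syllable, which we call \emph{marked}, differs from all other syllables and from their inverses. This is possible since both factors are infinite.

Each $\Gamma$-orbit carries a copy $\T$ of the Bass--Serre tree. Its vertices of \emph{type $i$} are the $\Gamma_i$-orbits, and each point $y$ is an edge joining $\Gamma_1y$ to $\Gamma_2y$. For $x\in X$, put $x_0=x$ and $x_j=\sigma_jx_{j-1}$. Let $O_0=\Gamma_2x$, and for $j\geq1$ let $O_j$ be the vertex containing $x_{j-1}$ and $x_j$. The geodesic $O_0,\dots,O_n$ is the \emph{track} of $x$.

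We will twice use the following fact about trees.
\begin{itemize}
\item[$(*)$] If geodesics of length greater than $2a$ are concatenated, and consecutive ones share at most $a$ edges, then the distance between the endpoints is at least the length of the first geodesic.
\end{itemize}
Indeed, at most $a$ edges cancel at either end of each geodesic, so a middle part of each one survives.

\begin{lemma}\label{lem:tracks}
\begin{enumerate}
\item The tracks of two distinct points share at most four vertices, and so at most two of each type.
\item Let $s\in S_1\cup S_2$ occur at the positions $t_1<\dots<t_\ell$, and let $U\subseteq X$ be non-null. The set of $x$ with $x_{t_j-1}\notin U$ for all $j$ has measure at most $4/(\ell\mu(U))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two tracks intersect in a segment. If it has at least five vertices, then at three consecutive vertices both tracks use the same pair of edges, so their syllables there agree up to inversion. At least two of these syllables are marked, and a marked syllable determines its position. Thus two vertices have the same index on both tracks. The tracks then run in the same direction and come from the same point.

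(2) Write $x_{t_j-1}=p_jx$. We show that the elements $g_j=p_{j+1}p_j^{-1}$, for $1\leq j<\ell$, are free. Subdivide $\T$, and identify each point with the midpoint of its edge. The geodesic from $y$ to $g_jy$ has length at least $20$ and runs along the track of $p_j^{-1}y$. A nonempty reduced word in the $g_j$ gives a concatenation of such geodesics. Consecutive ones either belong to distinct tracks, and then share at most $8$ edges by (1), or are non-overlapping parts of a single track. By $(*)$ the word is nontrivial.

It follows that the elements $p_jp_1^{-1}$ with $j\geq2$ are free, so $\|\sum_j\lambda(p_j)\|\leq2\sqrt\ell$ in the regular representation \cite{AO}. The Koopman representation on the functions of mean zero is a direct sum of representations $\ell^2(\Gamma/F)$ with $F$ finite, so the same bound holds there. For $f=1_U-\mu(U)$ we obtain $\|\frac1\ell\sum_jf\circ p_j\|_2^2\leq4\mu(U)/\ell$. On the set in question this average equals $-\mu(U)$, and the bound follows.
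\end{proof}

\begin{lemma}\label{lem:fill}
Let $\{i,i'\}=\{1,2\}$, and let $T\subseteq R_i$ be a subrelation. Let $u:X\to X$ satisfy $u(x)\in\Gamma_2x$, and let $J$ be the graph with edges $\{u(x),vx\}$ for $x\in X$. If $T\vee R_{i'}\vee\gen{J}=R$, then there is a graph $E$ in $R_i$ with $c(E)\leq\eps$ and $T\vee\gen{E}=R_i$.
\end{lemma}

\begin{proof}
Suppose that there is no such graph. Put $x_{-1}=u(x)$. Given a graph $E$ in $R_i$, call $j\in\{0,\dots,n\}$ an \emph{open step} of $x$ if $O_j$ has type $i$ and $(x_{j-1},x_j)\notin T\vee\gen{E}$. Let $\Full(E)$ be the set of points with no open step. The conditions
\[c(E)\leq\eps/2\quad\text{and}\quad c(E)\leq4\mu(\Full(E))\]
hold for the empty graph and pass to increasing unions. Let $E$ be a graph satisfying them that is maximal up to null sets, and put $T'=T\vee\gen{E}$.

By our assumption, the edges $\{x,sx\}$ with $s\in S_i$ that do not lie in $T'$ have cost greater than $\eps/2$. So for some $s\in S_i$, the set $U=\{x\:|\:(x,sx)\notin T'\}$ has measure greater than $\eps/(2m)$. By Lemma \ref{lem:tracks}(2),
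\[c(E)\leq4\mu(\Full(E))\leq\frac{32m}{\ell\eps}<\frac\eps2.\]

We deduce that almost every point has either no open step or at least five. Otherwise, take a set $V$ of small positive measure whose points have between one and four open steps, and add the corresponding edges $\{x_{j-1},x_j\}$ to $E$. This raises $c(E)$ by a positive amount that is at most $4\mu(V)$, and raises $\mu(\Full(E))$ by at least $\mu(V)$. Both conditions are preserved, contrary to maximality.

Fix a typical orbit that contains a point $y\in U$. In its tree $\T$, replace each vertex $O$ of type $i$ by a star with center $O$ whose leaves are the $T'$-classes in $O$, and attach each edge $x\in O$ to the leaf containing $x$. The result is a tree. Contract all of its old edges to obtain a tree $\T'$. Each point $x$ is sent to a vertex $[x]$ of $\T'$, and $[x]=[x']$ exactly when $(x,x')\in T'\vee R_{i'}$. The vertices $[y]$ and $[sy]$ are at distance $2$.

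The geodesic from $[u(x)]$ to $[vx]$ has two edges at $O_j$ for each open step $j$ of $x$, and no other edges. So it is either trivial or of length at least $10$. By Lemma \ref{lem:tracks}(1), the geodesics belonging to two distinct points share at most $4$ edges. By hypothesis, $[y]$ and $[sy]$ are joined by a chain of these geodesics. In a shortest chain none is trivial, and consecutive ones belong to distinct points. Then $(*)$ shows that $[y]$ and $[sy]$ are at distance at least $10$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $\G$ be the Schreier graphing of the generating set $S_1\cup vS_2v^{-1}\cup\{v\}$, and let $K\subseteq\G$ generate $R$. Let $K_1$ be the set of $S_1$-edges of $K$, and put
\[K_2=\{\{x,sx\}\:|\:s\in S_2,\ \{vx,vsx\}\in K\},\qquad Z=\{x\:|\:\{x,vx\}\in K\}.\]
The three kinds of edges are distinct and $v\neq v^{-1}$, so $c(K)=c(K_1)+c(K_2)+\mu(Z)$.

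First take $u=\mathrm{id}$ and $T=\gen{K_i}$ in Lemma \ref{lem:fill}. The relation $T\vee R_{i'}\vee\gen{J}$ contains $K$, so the lemma gives $c(K_i)\geq\cost(R_i)-\eps$ for $i=1,2$.

Next choose a complete section $Z'\supseteq Z$ of $R_2$ with $\mu(Z')\leq\mu(Z)+\eps$. Let $u:X\to Z'$ fix $Z'$ pointwise and preserve each $\Gamma_2$-orbit. Take $i=2$ and $T=R_2|_{Z'}$, with trivial classes outside $Z'$. The graph $J$ contains $\{x,vx\}$ for $x\in Z$. For $s\in S_2$, the points $vx$, $u(x)$, $u(sx)$ and $vsx$ lie in one class of $T\vee\gen{J}$. Hence $T\vee R_1\vee\gen{J}$ contains $K$, and the lemma gives a graph $E$ with $c(E)\leq\eps$ and $T\vee\gen{E}=R_2$. The set $Z'$ is then a complete section of $\gen{E}$, so $1-\mu(Z')\leq c(E)$ by Proposition \ref{prop:forest}(1). Therefore $\mu(Z)\geq1-2\eps$.

Altogether,
\[c(K)\geq\cost(R_1)+\cost(R_2)+1-4\eps\geq\cost(R)+1-4\eps.\]
As $\eps>0$ was arbitrary, the theorem follows.
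\end{proof}

It remains to treat Artin groups. We use the standard facts that a subset of the generators generates the Artin group of the induced subgraph \cite{vdL}, and that the Artin group of a single edge has infinite center and is nonamenable when the label is at least $3$.

\begin{proof}[Proof of Theorem \ref{thm:artin}]
Clearly (2) implies (3). If the graph is disconnected, then $\Gamma$ is a free product of two infinite finitely generated groups, and (3) fails by Theorem \ref{thm:free}. So (3) implies (1).

Assume that the graph is connected. If $\Gamma$ is abelian, then (2) holds by Proposition \ref{prop:forest}(2). If some edge has label at least $3$, let $B$ be the subgroup generated by its two vertices, and let $C$ be the center of $B$. In the remaining case $\Gamma$ is right-angled and the graph is not complete, so there are nonadjacent vertices $a,a'$ with a common neighbor $t$. We then take $B=\gen{a,a'}\cong\F_2$ and $C=\gen{t}$.

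By Theorem \ref{thm:main}, it suffices to show that $BC$ is wq-normal. Let $\Lambda'\geq BC$ be a subgroup that contains every $g$ for which $\Lambda'\cap g^{-1}\Lambda'g$ is infinite. Suppose that $\Lambda'$ contains a vertex $s$, and let $t$ be adjacent to $s$. The center of $\gen{s,t}$ commutes with the infinite group $\gen{s}$, so it lies in $\Lambda'$. This center is infinite and commutes with $t$, so $t\in\Lambda'$. Since the graph is connected and $B$ contains a vertex, $\Lambda'=\Gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} M. Ab\'ert, \emph{Some questions}, problem list, 2010.

\bibitem{AO} C. A. Akemann and P. A. Ostrand, \emph{Computing norms in group $C^*$-algebras}, Amer. J. Math. 98 (1976), 1015--1047.

\bibitem{BLS} I. Benjamini, R. Lyons and O. Schramm, \emph{Percolation perturbations in potential theory and random walks}, in: Random Walks and Discrete Potential Theory (Cortona, 1997), Cambridge Univ. Press, 1999, 56--84.

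\bibitem{BGV} B. Bursics, J. Greb\'ik and Z. Vidny\'anszky, \emph{A counterexample to the subgraphings approximate the cost problem}, arXiv:2611.20262.

\bibitem{CFW} A. Connes, J. Feldman and B. Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems 1 (1981), 431--450.

\bibitem{Ga} D. Gaboriau, \emph{Co\^ut des relations d'\'equivalence et des groupes}, Invent. Math. 139 (2000), 41--98.

\bibitem{GaN} D. Gaboriau, lecture notes on orbit equivalence, cost and $\ell^2$-Betti numbers, 2025 version.

\bibitem{GR} J. Greb\'ik and K. Recke, \emph{Poisson--Voronoi percolation in higher rank}, preprint, 2025.

\bibitem{KM} A. S. Kechris and B. D. Miller, \emph{Topics in Orbit Equivalence}, Lecture Notes in Math. 1852, Springer, 2004.

\bibitem{KL} D. Kerr and H. Li, \emph{Entropy, Shannon orbit equivalence, and sparse connectivity}, Math. Ann. 380 (2021), 1497--1562.

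\bibitem{Kh} A. Khezeli, \emph{Products of infinite countable groups have fixed price one}, preprint, 2025.

\bibitem{KTD} Y. Kida and R. Tucker-Drob, \emph{Inner amenable groupoids and central sequences}, Forum Math. Sigma 8 (2020), e29.

\bibitem{vdL} H. van der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.

\bibitem{Le} G. Levitt, \emph{On the cost of generating an equivalence relation}, Ergodic Theory Dynam. Systems 15 (1995), 1173--1181.

\bibitem{vN} J. von Neumann, \emph{Zur allgemeinen Theorie des Masses}, Fund. Math. 13 (1929), 73--116.

\bibitem{Po} S. Popa, \emph{Some computations of 1-cohomology groups and construction of non-orbit-equivalent actions}, J. Inst. Math. Jussieu 5 (2006), 309--332.

\bibitem{Sl} R. Slutsky, \emph{A product-neighbourhood criterion for fixed price one}, arXiv:2607.20273.

\bibitem{TD} R. Tucker-Drob, \emph{Invariant means and the structure of inner amenable groups}, Duke Math. J. 169 (2020), 2571--2628.

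\bibitem{TDW} R. Tucker-Drob and K. Wr\'obel, \emph{Cost of inner amenable groupoids}, Proc. Amer. Math. Soc. 149 (2021).

\end{thebibliography}

\end{document}
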